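# An elementary proof of the first fundamental theorem for $\mathfrak{osp}(m|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polynomial invariants of the orthosymplectic Lie superalgebra are generated by inner products and super Pfaffians. We prove this theorem of Sergeev and Lehrer–Zhang by one induction on degree. Apart from multiples of $1$ and of the super Pfaffian, every highest weight invariant is either divisible by a Gram determinant or recoverable from its Laplacians. We assume no first fundamental theorem, classical or super, and no representation theory of Lie superalgebras.

## 1. Introduction

Let $V=\mathbb C^{m|2n}$ carry the supersymmetric form with matrix
$$\kappa=\begin{pmatrix}I_m&0\\0&\eta\end{pmatrix},\qquad \eta=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
Put $\mathfrak g=\mathfrak{osp}(V)$ and $G_0=\mathrm O_m\times \mathrm{Sp}_{2n}$.

The algebra $S=S(V\otimes\mathbb C^N)$ is the free supercommutative algebra on the entries of an $N\times(m+2n)$ matrix $Z=(z_{ta})$. The first $m$ columns of $Z$ are even and the others are odd. The actions of $\mathfrak g$ and $G_0$ on $S$ commute with that of $\mathrm{GL}_N$ by row operations. Let $S^G$ and $S^{G,\det}$ be the subspaces of $S^{\mathfrak g}$ on which $G_0$ acts trivially and by $\det$, respectively. These are the invariants and pseudo-invariants of the supergroup $G=\mathrm{OSp}(V)$.

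The Gram matrix $(q_{st})=Z\kappa^{-1}Z^T$ is symmetric, and its entries are even elements of $S^G$. Let $A$ be the algebra they generate, and put
$$D_k=\det(q_{st})_{s,t\le k},\qquad D_0=1.$$

If $N\ge m$, write the first $m$ rows of $Z$ as $(X\ \ \Theta)$, where $X$ is the even $m\times m$ block. Put $\Delta=\det X$ and $u=D_m/\Delta^2\in S[\Delta^{-1}]$. Since $u-1$ is nilpotent, every power $u^\alpha$ is defined by a finite binomial series. The *super Pfaffian* is
$$\Omega=\Delta^{2n+1}u^{\,n+1/2},\qquad\text{so that}\qquad \Omega^2=D_m^{2n+1}.$$
Write $\omega_k=(1,\dots,1,0,\dots,0)$, with $k$ ones.

**Theorem A.**

1. *If $N\ge m$, then $\Omega$ is a polynomial. It lies in $S^{G,\det}$ and is a $\mathfrak{gl}_N$-highest weight vector of weight $(2n+1)\omega_m$.*
2. *Let $\Gamma$ be the $\mathfrak{gl}_N$-module generated by $\Omega$ if $N\ge m$, and let $\Gamma=0$ otherwise. Then*
$$S^{\mathfrak g}=A+A\Gamma,\qquad S^G=A,\qquad S^{G,\det}=A\Gamma .$$

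This is the main theorem of Lehrer and Zhang [LZ2, Theorems 3.5 and 4.5], together with the equality $S^G=A$, which that paper takes as input.

### Earlier proofs

Sergeev announced the theorem in [S0] and treated it in [S1, Theorem 1.3 and §5] and [S2], also allowing odd copies of $V$. His argument uses super Schur–Weyl duality, the realisation of typical $\mathfrak{gl}(V)$-modules as induced modules, a computation of invariants in induced modules, and classical invariant theory.

The proof in [LZ2] starts from $S^G=A$, proved in [LZ1]. It constructs pseudo-invariants using Howe duality, typical modules and invariant integration on the supergroup. It proves generation by comparing with the skew invariant theory of $\mathrm{Sp}_{2n}$ through the Littlewood–Richardson rule.

Deligne, Lehrer and Zhang [DLZ] gave geometric proofs of $S^G=A$ and of the polynomiality of $\Omega$. They use faithfully flat descent for superschemes and, for $S^G=A$, the first fundamental theorem for $\mathrm{GL}(V)$. For the generation of $S^{\mathfrak g}$ they refer to [LZ2].

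I know of no later simplification. The recent application [LMZ] takes the properties of $\Omega$ from [LZ2].

### What is new

The contribution is the proof. Three direct arguments replace all the tools above.

* Each of the $2n$ columns of $X^{-1}\Theta$ contributes at most one factor $\Delta$ to a denominator (Lemma 2). Polynomiality of $\Omega$ follows at once.
* A highest weight invariant of weight $\lambda$ is divisible by some $D_k$, unless $\lambda_1=\dots=\lambda_m\le 2n+1$ (Lemmas 3 and 4).
* For the remaining weights, the Casimir eigenvalue of Lemma 5 is strictly negative, except at the weights of $1$ and $\Omega$.

Invariants and pseudo-invariants are treated together. The outside inputs are basic highest weight theory for the ordinary group $\mathrm{GL}_N$, unique factorisation of polynomials, and Jacobi's formula for the minors of an inverse matrix.

Some ingredients are borrowed. Reduction to highest weight vectors is classical and is used in [S1] and [LZ2]. The square-root formula for $\Omega$ is from [LZ2]. Lemma 5 is a form of the known relation between the quadratic Casimir operators of a dual pair in the sense of Howe [H], and we derive it directly.

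Sections 2–5 prove Theorem A. Section 6, which is not needed for that proof, recovers the multiplicity-free decompositions of [LZ2].

## 2. Preliminaries

**Operators.** Let $|a|$ be the parity of column $a$, and let $\partial_{ta}$ be the left derivative with respect to $z_{ta}$. The entry $\kappa_{ab}$ vanishes unless $|a|=|b|$, and $\kappa_{ab}=(-1)^{|a|}\kappa_{ba}$. The same holds for $\kappa^{-1}$. Put $z_t^a=\sum_b(\kappa^{-1})_{ab}z_{tb}$. Then
$$q_{st}=\sum_a z_{sa}z_t^a,\qquad \partial_{ra}q_{st}=\delta_{rs}z_t^a+\delta_{rt}z_s^a. \tag{1}$$
The algebras $\mathfrak g$ and $\mathfrak{gl}_N$ act through the spans of the superderivations
$$J_{ab}=\sum_t\big(z_t^a\partial_{tb}-(-1)^{|a||b|}z_t^b\partial_{ta}\big),\qquad E_{st}=\sum_a z_{sa}\partial_{ta},$$
respectively. From now on, *invariant* means killed by all $J_{ab}$.

**Highest weights.** A nonzero $f\in S$ is a *highest weight vector* of weight $\lambda$ if it is homogeneous of degree $\lambda_t$ in each row $t$, and $E_{st}f=0$ for $s<t$. The last condition says that $f$ is unchanged when a multiple of a row is added to a later row. For example, $D_k$, if nonzero, is a highest weight vector of weight $2\omega_k$.

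Finite-dimensional polynomial $\mathrm{GL}_N$-modules are semisimple and are generated by their highest weight vectors. Highest weights satisfy $\lambda_1\ge\dots\ge\lambda_N\ge0$. The simple module of highest weight $(r,\dots,r)$ is $\det^r$.

**Bodies.** Write $S=\bigoplus_{j=0}^{2nN}S_j$, where $j$ is the degree in the odd variables. Each $S_j$ is a free module over the polynomial ring $S_0$. The component $\bar a\in S_0$ of an element $a$ is its *body*.

If $\bar a\ne0$ and $h$ has lowest nonzero component $h_j$, then $ah$ has lowest nonzero component $\bar a h_j$. So elements with nonzero body can be cancelled. This applies to $\Delta$, whence $S\subset S[\Delta^{-1}]$. It also applies to $D_k$ for $k\le m$.

**Lemma 1.** *Let $a,b\in S$ be even, with nonzero coprime bodies. If $a$ divides $bf$, then $a$ divides $f$.*

*Proof.* Suppose $bf=ah$ with $f\neq0$, and let $f_j$ be the lowest nonzero component of $f$. Then $\bar b f_j=\bar a h_j$. Unique factorisation gives $f_j=\bar a p$ with $p\in S_j$. Now $f-ap$ satisfies the same hypothesis and has no components of degree $\le j$. Repeating this finitely often reduces $f$ to zero. ∎

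In Sections 3 and 4 we assume $N\ge m$.

## 3. The super Pfaffian

Put $\Psi=X^{-1}\Theta$. Let $S[\Psi]\subset S[\Delta^{-1}]$ be the algebra generated by $S$ and the odd entries $\psi_{i\mu}$ of $\Psi$.

**Lemma 2.** $\Delta^{2n}S[\Psi]\subset S$.

*Proof.* As an $S$-module, $S[\Psi]$ is spanned by products $\pi_1\cdots\pi_{2n}$, where $\pi_\mu$ is a product of distinct entries of column $\mu$ of $\Psi$. The entries $\theta_{k\mu}$ of $\Theta$ anticommute. So, taking products in increasing order,
$$\prod_{i\in I}\psi_{i\mu}=\sum_{|K|=|I|}\det\big((X^{-1})_{I,K}\big)\prod_{k\in K}\theta_{k\mu}.$$
By Jacobi's formula, each minor of $X^{-1}$ is, up to sign, a minor of $X$ divided by $\Delta$. Hence $\Delta\pi_\mu\in S$ for each of the $2n$ columns. ∎

**Proof of Theorem A(1).** The Gram matrix of the first $m$ rows is $X(I_m+\Psi\eta^{-1}\Psi^T)X^T$, so
$$u=\det(I_m+\Psi\eta^{-1}\Psi^T).$$
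Every power $u^\alpha$ therefore lies in $S[\Psi]$, and Lemma 2 gives $\Omega\in S$. Its body is $\Delta^{2n+1}$.

Suppose a superderivation $Y$ satisfies $YD_m=cD_m$ with $c\in\mathbb C$. Applying $Y$ to $\Omega^2=D_m^{2n+1}$ and cancelling $2\Omega$ gives $Y\Omega=(n+\frac12)c\,\Omega$. Taking $Y=J_{ab}$, and $Y=E_{st}$ with $s\le t$, shows that $\Omega$ is a highest weight invariant of weight $(2n+1)\omega_m$.

Finally, $g\in G_0$ fixes $D_m$ and multiplies $\Delta$ by $\det g=\pm1$. So it fixes $u$ and multiplies $\Omega$ by $\det g$. ∎

**Lemma 3.** *Let $m\geq 1$, and let $f$ be a highest weight invariant of weight $\lambda$, with $\lambda_1=\dots=\lambda_m=r$.*

1. *If $r\ge 2n+2$, then $D_m$ divides $f$.*
2. *If $\lambda=(2n+1)\omega_m$, then $f\in\mathbb C\,\Omega$.*

*Proof.* Write $f=f(X,\Theta,Z')$, where $Z'$ consists of the last $N-m$ rows. For $\mathrm{GL}_m$ acting on the first $m$ rows, $f$ has highest weight $(r,\dots,r)$. Thus $f(gX,g\Theta,Z')=(\det g)^rf$. This is a polynomial identity in the entries of $g$, so we may substitute $g=X^{-1}$:
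$$f=\Delta^r f(I_m,\Psi,Z')\in\Delta^rS[\Psi]. \tag{2}$$
If $r\ge2n+2$, then $f/D_m=\Delta^{-2}u^{-1}f\in\Delta^{r-2}S[\Psi]\subset S$. This proves the first claim.

If $\lambda=(2n+1)\omega_m$, then $f$ does not involve $Z'$. By (2), its body is $c\Delta^{2n+1}$ for some $c\in\mathbb C$. Suppose the invariant $h=f-c\Omega$ is nonzero. Its lowest nonzero component $h_j$ has $j\ge1$. For $i\le m<b$, the component in $S_{j-1}$ of the equation $J_{ib}h=0$ is
$$\sum_{t\le m}z_{ti}\,\partial_{tb}h_j=0.$$
Since $X$ is invertible over $S[\Delta^{-1}]$, all odd derivatives of $h_j$ vanish. This contradicts $j\ge1$. ∎

## 4. One identity and two consequences

Since $(-1)^{|a||b|}z_{sa}z_t^b=z_t^bz_{sa}$, we have $\sum_a z_{sa}J_{ab}=\sum_t(q_{st}\partial_{tb}-z_t^bE_{st})$. So every invariant $f$ satisfies
$$\sum_t q_{st}\,\partial_{tb}f=\sum_t z_t^b\,E_{st}f\qquad\text{for all } s,b. \tag{$*$}$$
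We first pair this identity with a row of $Z$, and then take its divergence.

**Lemma 4.** *Let $f$ be a highest weight invariant of weight $\lambda$. If $1\le k<m$ and $\lambda_k>\lambda_{k+1}$, then $D_k$ divides $f$.*

*Proof.* Multiply $(*)$ on the left by $z_{rb}$ and sum over $b$:
$$\sum_t q_{st}E_{rt}f=\sum_t q_{rt}E_{st}f .$$
For $r,s\le k+1$, the terms with $t>k+1$ vanish. So the $(k+1)\times(k+1)$ matrices $Q=(q_{st})$ and $L=(E_{st}f)$ satisfy $QL^T=LQ$. Multiply on both sides by the adjugate $C$ of $Q$, and cancel $\det Q=D_{k+1}$. This gives $L^TC=CL$.

The matrix $L$ is lower triangular with diagonal entries $\lambda_sf$, and $C_{k+1,k+1}=D_k$. Comparing the $(k+1,k)$ entries therefore gives
$$(\lambda_{k+1}-\lambda_k)\,C_{k+1,k}\,f=D_k\,E_{k+1,k}f .$$
Thus $D_k$ divides $C_{k+1,k}f$. Jacobi's formula for the lower right $2\times2$ minor of $C$ reads
$$C_{kk}D_k-C_{k+1,k}^2=D_{k-1}D_{k+1}.$$
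Hence $D_k$ divides $D_{k-1}D_{k+1}f$.

By Lemma 1, it remains to show that $\bar D_1,\dots,\bar D_m$ are pairwise coprime. The group $\mathrm{GL}_j$, acting on the first $j$ rows, preserves $\bar D_j$ up to scalars. Being connected, it preserves each irreducible factor up to scalars. Since it contains the permutation matrices, each such factor involves all the rows $1,\dots,j$. The factor involves no other row, so it determines $j$. ∎

Put $\partial_s^b=\sum_c\kappa_{bc}\partial_{sc}$, and define the Laplacians $\square_{st}=\sum_b\partial_s^b\partial_{tb}$.

**Lemma 5.** *Let $f$ be a highest weight invariant of weight $\lambda$. Then every $\square_{st}f$ is invariant, and*
$$\sum_{s,t}q_{st}\,\square_{st}f=c(\lambda)f,\qquad c(\lambda)=\sum_t\lambda_t(\lambda_t+m-2n-2t).$$

*Proof.* The Leibniz rule gives $[\square_{st},z_r^a]=\delta_{rt}\partial_{sa}+\delta_{rs}\partial_{ta}$. Hence
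$$\Big[\square_{st},\sum_r z_r^a\partial_{rb}\Big]=\partial_{sa}\partial_{tb}+\partial_{ta}\partial_{sb}.$$
Exchanging $a$ and $b$ multiplies the right side by $(-1)^{|a||b|}$. So $[\square_{st},J_{ab}]=0$, which proves the first claim.

Next we have
$$\partial_s^bq_{st}=(1+\delta_{st})z_{tb},\qquad \sum_b\partial_s^b(z_t^bh)=\delta_{st}(m-2n)h+E_{ts}h\quad(h\in S).$$
The first formula follows from (1). The second follows from the Leibniz rule, because $\sum_{b,c}\kappa_{bc}(\kappa^{-1})_{bc}=m-2n$ and $\sum_b(-1)^{|b|}\kappa_{bc}z_t^b=z_{tc}$.

Apply $\partial_s^b$ to $(*)$ and sum over $s$ and $b$. With $|\lambda|=\sum_t\lambda_t$, we obtain
$$\sum_{s,t}q_{st}\square_{st}f+(N+1)|\lambda|f=(m-2n)|\lambda|f+\sum_{s,t}E_{ts}E_{st}f .$$
The term $E_{ts}E_{st}f$ equals $0$ for $s<t$ and $\lambda_t^2f$ for $s=t$. For $s>t$ it equals $[E_{ts},E_{st}]f=(\lambda_t-\lambda_s)f$. So the last sum is $\sum_t\lambda_t(\lambda_t+N+1-2t)f$, and the formula follows. ∎

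## 5. Proof of Theorem A(2)

Put $B=A+A\Gamma\subset S^{\mathfrak g}$. This space is stable under $\mathfrak{gl}_N$ and under multiplication by $A$. We prove $S^{\mathfrak g}=B$ by induction on total degree.

Each homogeneous component of $S^{\mathfrak g}$ is generated by highest weight vectors. So it suffices to show that a nonconstant highest weight invariant $f$ lies in $B$, given that all invariants of lower degree do. Let $\lambda$ be the weight of $f$.

If $f=D_kh$ with $1\le k\le m$, we are done. Indeed, $D_k$ is invariant and can be cancelled, so $h$ is an invariant of lower degree, and $f\in AB\subset B$.

Suppose first that $N\ge m\ge1$. By Lemmas 4 and 3(1), we may assume
$$\lambda_1=\dots=\lambda_m=r,\qquad 1\le r\le 2n+1.$$
Then
$$c(\lambda)=mr(r-2n-1)+\sum_{t>m}\lambda_t(\lambda_t+m-2n-2t).$$
The first term is at most zero. For $t>m$ we have $\lambda_t+m-2n-2t\le m+1-2t<0$. Hence there are two possibilities.

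* $\lambda=(2n+1)\omega_m$. Then $f\in\mathbb C\,\Omega\subset B$ by Lemma 3(2).
* $c(\lambda)<0$. Then Lemma 5 and the induction hypothesis give $f=c(\lambda)^{-1}\sum_{s,t} q_{st}\square_{st}f\in B$.

If $m=0$, each row has only $2n$ variables, all odd. So $\lambda_t\le2n$ for all $t$, whence $c(\lambda)<0$, and we conclude in the same way.

If $N<m$, adjoin $m-N$ new rows. Then $f$ is still a highest weight invariant, now with $\lambda_m=0$. Let $k\le N$ be the number of nonzero parts of $\lambda$. Lemma 4 gives $f=D_kh$, and by homogeneity $h$ does not involve the new rows. So again $f\in B$.

This proves $S^{\mathfrak g}=A+A\Gamma$. We know that $A\subset S^G$ and $A\Gamma\subset S^{G,\det}$. If $m\ge1$, then $S^G\cap S^{G,\det}=0$, so both inclusions are equalities. If $m=0$, then $\Omega=1$ and all these spaces equal $A$. ∎

## 6. The multiplicity-free decompositions

We now deduce [LZ2, Theorems 2.5 and 4.3]. Let $L_\lambda$ be the simple $\mathfrak{gl}_N$-module of highest weight $\lambda$. Partitions have at most $N$ parts and are padded with zeros. A partition is *even* if all its parts are even. For such $\lambda$, put
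$$D_\lambda=\prod_{k=1}^N D_k^{(\lambda_k-\lambda_{k+1})/2}.$$

**Theorem B.**

1. *We have $S^G=\bigoplus L_\lambda$, summed over even $\lambda$ with $\lambda_{m+1}\le2n$. The highest weight vectors are the $D_\lambda$.*
2. *If $N\ge m\ge1$, then $S^{G,\det}=\bigoplus L_{\lambda+\omega_m}$, summed over even $\lambda$ with $\lambda_{m+1}\le2n\le\lambda_m$. The highest weight vectors are the $\Delta u^{1/2}D_\lambda$.*

*Proof.* (1) By semisimplicity, a highest weight vector of weight $\lambda$ in $S^G=A$ lifts to a highest weight polynomial $p$ in a generic symmetric matrix $(y_{st})$. By symmetric Gaussian elimination, $p$ is determined by its restriction to diagonal matrices. Its weight forces $\lambda$ to be even and this restriction to be a multiple of $\prod_t y_{tt}^{\lambda_t/2}$. So the original vector is a multiple of $D_\lambda$.

It remains to show that $D_\lambda\ne0$ exactly when $\lambda_{m+1}\le2n$. This is clear if $N\le m$, so let $N>m$.

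Over $S[\Delta^{-1}]$, clear the even entries of row $m+1$ by subtracting a combination of the first $m$ rows. This leaves $D_\lambda$ unchanged. The new row has at most $2n$ nonzero entries, all odd, so $D_\lambda=0$ if $\lambda_{m+1}>2n$.

Conversely, suppose $\lambda_{m+1}\le2n$. As in [LZ2], specialise $Z$ to $\left(\begin{smallmatrix}I_m&0\\0&\Theta'\end{smallmatrix}\right)$, where $\Theta'$ is its lower right block. This reduces the nonvanishing of $D_\lambda$ to the case $m=0$, $\lambda_1\le 2n$.

In that case, give $S$ the Hermitian form in which the ordered monomials are orthonormal. Then $E_{st}^*=E_{ts}$, so orthogonal projection onto $A$ commutes with $\mathfrak{gl}_N$. The monomial
$$w=\prod_t\ \prod_{j\le\lambda_t/2}z_{tj}z_{t,n+j}$$
is a highest weight vector of weight $\lambda$, since applying $E_{st}$ with $s<t$ repeats an odd variable. As $q_{tt}=-2\sum_{j\le n}z_{tj}z_{t,n+j}$, the monomial $w$ occurs in $\prod_tq_{tt}^{\lambda_t/2}\in A$. Its projection onto $A$ is therefore a nonzero highest weight vector of weight $\lambda$. Hence $D_\lambda\ne0$.

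(2) Let $f\in S^{G,\det}=A\Gamma$ be a highest weight vector of weight $\nu$. Every highest weight of $A\otimes\Gamma$ is the highest weight of $\Gamma$ plus a weight of $A$. Hence $\nu_m\ge2n+1$.

Apply (1) to the highest weight vector $\Omega f\in S^G$. It shows that $\lambda=\nu-\omega_m$ is an even partition with $\lambda_{m+1}\le2n$, and that $\Omega f$ is a multiple of $D_m^{n+1}D_\lambda$. So $f$ is a multiple of $F_\lambda=\Delta u^{1/2}D_\lambda$, and $\lambda_m\ge 2n$.

Conversely, let $\lambda$ be even with $\lambda_{m+1}\le2n\le\lambda_m$. Formula (2) gives $D_k\in\Delta^2S[\Psi]$ for $k\ge m$. Thus
$$F_\lambda\in\Delta^{\lambda_m+1}S[\Psi]\subset S$$
by Lemma 2. Since $D_m^nF_\lambda=\Omega D_\lambda\ne0$, cancelling $D_m^n$ shows that $F_\lambda$ is a highest weight vector in $S^{G,\det}$ of weight $\lambda+\omega_m$. ∎

The weight space of $S$ of weight $(1,\dots,1)$ is $V^{\otimes N}$. Taking this weight space in Theorems A and B gives the descriptions of $(V^{\otimes N})^{\mathfrak g}$ in [LZ2, §5].
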